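# Defect sum rules, trace bounds and commutant pairs inside meromorphic CFTs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equatorial projection principle of Umasankar and Das states that inserting an invertible line into a commutant pairing gives a modular covariant amplitude. We strengthen covariance to an exact sum rule, valid for non-invertible lines as well, whose kernel is non-negative for all $c\le24$. It implies that every topological defect line $X$ of a unitary meromorphic CFT with $c\le 24$ has trace at least $-c\,d_X$ on the currents. This extends Serre's bound on the adjoint character of $E_8$ to non-invertible symmetries, and it is sharp at $c=8,16,24$. For $E_{8,1}$ we prove more: every defect partition function, divided by $(\eta(\tau)/\eta(2\tau))^8$, is a Stieltjes function of the Hauptmodul of $\Gamma_0(2)$. We also prove that a rational chiral algebra without currents at $c=8$ or $16$ has global dimension at least $2^{10}$, with equality only for $V^+_{\sqrt2E_8}$ and $V^+_{BW_{16}}$.

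## 1 Introduction

A meromorphic CFT has one character but many topological defect lines (TDLs). Their partition functions can be computed from commutant pairs by the replacement rule [2, 3], or from lattice data [4]. Umasankar and Das [1] organized the first method into an *equatorial projection principle*: the amplitudes obtained from invertible lines form a modular covariant family. They applied it to three-character pairs inside $E_{8,1}$, where two different pairs gave the same function, $(\eta(\tau)/\eta(2\tau))^8$.

Covariance alone does not say which functions can occur, and a case-by-case answer is not available. Lines correspond to conformal subalgebras [5], and even in $E_{8,1}$ new ones are still being found, including the recently announced Haagerup lines [6].

Our idea is to combine two properties shared by all lines. In the direct channel the spins are integers, and in the crossed channel the multiplicities are non-negative. This gives three results.

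1. **A sharp trace bound.** For $c=8,16,24$, every line obeys $\operatorname{Tr}_{V_1}X\ge-c\,d_X$. The only extremal amplitude is $d_X(\eta(\tau)/\eta(2\tau))^c$, so the function found in [1] is the unique minimizer at $c=8$.

2. **A dispersion relation for $E_{8,1}$.** Each line determines a positive measure on $[0,64]$ whose moments encode its partition function. This constrains its traces at every weight.

3. **Currents versus global dimension.** A rational chiral algebra with $c\le24$ cannot have both few currents and a small representation category. At $c=8$ and $16$ we classify the optimal theories without currents.

For invertible lines, the first result follows from Serre's inequality $\operatorname{Tr}\operatorname{Ad}(g)\ge-\operatorname{rank}$ [7]. That argument needs a group acting on a Lie algebra, and a non-invertible line does not preserve the bracket.

The device of producing double zeros by a second difference of contours is Viazovska's [8], and its bootstrap form is due to Mazáč, Paulos, Hartman and Rastelli [9]. The closest application is by Collier, Mazáč and Wang [10]. They proved sharp bounds on brane tensions at $c=8,24$ from the annulus with two identical boundaries, where both channels are positive. Our amplitude is the annulus between $X$ and the identity. Its direct channel has no sign, so a different kernel is needed.

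Bootstrap bounds for a fixed fusion category or fixed modular data appear in [11, 12]. Our bounds do not depend on the category. The monodromy of defect amplitudes, which our kernel measures, was studied in [13]. To our knowledge, the three results above are new beyond the invertible case of the first.

### Outline

Section 2 fixes the setting, and Section 3 proves the sum rule and its corollaries. Section 4 derives the dispersion relation. Section 5 treats theories without currents, and Section 6 returns to the three-character pairs of [1]. We conclude in Section 7. The appendices prove an elementary inequality and show that the method cannot extend to $c\ge32$.

## 2 Background

### Lines and admissible amplitudes

Put $q=e^{2\pi i\tau}$ and $\sigma=-1/\tau$. For $c>0$, call a holomorphic function $Z$ on the upper half-plane $\mathbb H$ **admissible** if it has two convergent expansions

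$$
Z=\sum_{n\ge0}a_n\,q^{\,n-c/24}=\sum_h b_h\,e^{2\pi i\sigma(h-c/24)},\qquad b_h\ge0, \tag{2.1}
$$

where $h$ runs over a discrete subset of $[0,\infty)$. The $a_n$ are then real, but may have either sign.

Let $X$ be a TDL of a unitary meromorphic CFT $V$. The defining properties of a TDL [14] say that $Z^X=\operatorname{Tr}_V X q^{L_0-c/24}$ is admissible. Here $a_n=\operatorname{Tr}_{V_n}X$, the quantum dimension is $d_X=a_0$, and $b_h$ counts states of weight $h$ in the defect Hilbert space $\mathcal H_X$.

### Rational chiral algebras and commutant pairs

A **positive RCFT** is a simple, self-dual, rational, $C_2$-cofinite vertex operator algebra of CFT type whose non-vacuum irreducible modules have positive lowest weight. Unitary RCFTs are examples. Its modules form a modular category $\mathcal C$, with $S_{0i}>0$ and $S_{00}=(\dim\mathcal C)^{-1/2}$, where $\dim\mathcal C=\sum_i d_i^2$ [15]. The vacuum character is admissible, since its $S$-transform is $\sum_iS_{0i}\chi_i$.

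Let $(U,\widetilde U)$ be a commutant pair of positive RCFTs in $V$. Then $V=\bigoplus_iU_i\otimes\widetilde U_{\tilde\imath}$ and $\widetilde S_{\tilde\imath\tilde\jmath}=\overline{S_{ij}}$. For any primary $a$, invertible or not, the Verlinde formula gives

$$
Z^a=\sum_i\frac{S_{ai}}{S_{0i}}\,\chi_i(\tau)\widetilde\chi_{\tilde\imath}(\tau)=\sum_{j,k}N_{aj}^{k}\,\chi_j(\sigma)\widetilde\chi_{\tilde k}(\sigma). \tag{2.2}
$$

Thus $Z^a$ is admissible. This remains true if $i\mapsto\tilde\imath$ is composed with an anyon permutation.

### Modular functions of level two

Let $\lambda=\theta_2^4/\theta_3^4$, and define

$$
t=\Big(\frac{\eta(\tau)}{\eta(2\tau)}\Big)^{24}=\frac{256(1-\lambda(\tau))}{\lambda(\tau)^2},\qquad s=\frac{\lambda(\tau)}{2-\lambda(\tau)},\qquad \ell=-\tfrac12\log(1-\lambda(\tau)).
$$

The branch of $\ell$ is holomorphic on $\mathbb H$ and vanishes at $i\infty$. On the imaginary axis, $t$ runs monotonically over $(0,\infty)$, and $s=8/\sqrt{t+64}$, $\ell=\operatorname{artanh}s$. Under $\tau\to\tau+1$, $t$ is fixed while $s$ and $\ell$ change sign.

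In the crossed channel put $p=e^{i\pi\sigma}$ and $\Pi=\prod_{n\ge1}(1+p^n)$. Since $\lambda(\tau)=1-\lambda(\sigma)$,

$$
t=2^{12}p\,\Pi^{24},\qquad s=\frac{1-\lambda(\sigma)}{1+\lambda(\sigma)},\qquad \ell=-\tfrac12\log\lambda(\sigma).
$$

So $\sigma\to\sigma+2$ fixes $t$ and $s$, and sends $\ell\to\ell-\pi i$.

For admissible $Z$, the quotient $F=Z/t^{c/24}$ is holomorphic on $\mathbb H$ and has period one in $\tau$. Near $\tau=i\infty$,

$$
F=a_0+\frac{f_1}{t}+\frac{f_2}{t^2}+\cdots,\qquad f_1=a_1+c\,a_0. \tag{2.3}
$$

In the crossed channel,

$$
F=\sum_hb_h\,g_h,\qquad g_h=2^{-c/2}p^{\beta-1}\Pi^{-c},\qquad \beta=2h-\frac c8+1. \tag{2.4}
$$

## 3 The equatorial sum rule

> **Theorem 1 (Equatorial Sum Rule).** For $c>0$ there is an entire function $K_c(h)$, given for $h>\frac c{16}-\frac12$ by
> $$K_c(h)=\frac2{\pi^2}\sin^2\!\Big(2\pi\big(h-\tfrac c{16}\big)\Big)\int_0^\infty g_h\,(\operatorname{artanh}s-s)\,dt,$$
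> such that every admissible $Z$ satisfies
> $$a_1+c\,a_0=\sum_hb_h\,K_c(h). \tag{3.1}$$
> If $c\le24$, then $K_c(h)\ge0$ for all $h\ge0$, with equality exactly for $h\in\frac c{16}+\frac12\mathbb Z_{\ge0}$. In that range $a_1\ge-c\,a_0$, with equality if and only if $Z=a_0(\eta(\tau)/\eta(2\tau))^c$.

We prove a sum rule for every $f_n$ at once, since Section 4 needs them all.

### 3.1 The functionals

Let $w(y)=\frac12\sqrt{1-y/64}$. On the imaginary axis, define for $n\ge0$

$$
A_n=s\int_0^{64}\frac{y^n\,w(y)}{t+y}\,dy. \tag{3.2}
$$

The substitution $y=64(1-u^2)$ gives $A_0=\ell-s$. Since $t+y$ divides $y^n-(-t)^n$, we have $A_n=(-t)^n\ell+s\,Q_n(t)$ for a polynomial $Q_n$. This continues the one-form $\kappa_n=A_n\,dt$ to $\mathbb H$, with the following properties.

- **(a)** It is holomorphic, because $s\,dt=-256\,d\lambda(\tau)/\lambda(\tau)^2$.
- **(b)** It changes sign under $\tau\to\tau+1$. Also $\kappa_n=O(e^{-\pi\operatorname{Im}\tau})\,d\tau$ as $\operatorname{Im}\tau\to\infty$, because $A_n=O(t^{-3/2})$.
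- **(c)** Its pullback under $\sigma\to\sigma\mp2$ is $\kappa_n^\pm=\kappa_n\pm\pi i(-t)^n dt$.

In the $\sigma$-plane, let $\Gamma_\pm$ run horizontally from $i$ to $i\pm2$, and then vertically down to $\pm2$. Define

$$
\Lambda_n[G]=2\int_i^0G\,\kappa_n-\int_{\Gamma_+}G\,\kappa_n^+-\int_{\Gamma_-}G\,\kappa_n^-. \tag{3.3}
$$

On the three vertical segments $\sigma\in\{0,\pm2\}+iv$, the forms in (3.3) all equal $\kappa_n$ at $\sigma=iv$. This is absolutely integrable as $v\to0$, by (b). Hence $\Lambda_n[g_h]$ is entire in $h$.

On these segments $\sum_hb_h|g_h|$ equals the value of $F$ at $\sigma=iv$, which is bounded as $v\to0$. On the horizontal segments, (2.4) converges uniformly. Dominated convergence gives

$$
\Lambda_n[F]=\sum_hb_h\,\Lambda_n[g_h]. \tag{3.4}
$$

### 3.2 The crossed channel

Let $\beta>0$. At height $\operatorname{Im}\sigma=Y$ the integrands for $G=g_h$ are $O(Ye^{-\pi\beta Y})$. We may therefore deform $\Gamma_\pm$ to run from $i$ up to $i\infty$, and then down the line $\operatorname{Re}\sigma=\pm2$. Using $\kappa_n^++\kappa_n^-=2\kappa_n$ and $g_h(\sigma\pm2)=e^{\pm2\pi i\beta}g_h(\sigma)$, we find

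$$
\Lambda_n[g_h]=4\sin^2(\pi\beta)\int_0^\infty g_h\,A_n\,dt. \tag{3.5}
$$

We set $K_c(h)=\Lambda_0[g_h]/2\pi^2$.

### 3.3 The direct channel

The translation $T:\tau\to\tau+1$ acts as $\sigma\to\sigma/(1-\sigma)$, and it maps the cusp $2$ to $-2$. It fixes $F$, and $T^*\kappa_n^-=-\kappa_n^+$ by (b). The last two terms of (3.3) therefore equal

$$
\int_{T\Gamma_+}F\kappa_n^--\int_{\Gamma_-}F\kappa_n^-. \tag{3.6}
$$

Both paths end at $\sigma=-2$, and we must check that this cusp contributes nothing. In the coordinate $\zeta=-1/(\sigma+2)$, the paths end along the lines $\operatorname{Re}\zeta=-1$ and $\operatorname{Re}\zeta=0$. Between these lines, as $\operatorname{Im}\zeta\to\infty$,

$$
\kappa_n^-=O(e^{-\pi\operatorname{Im}\zeta})\,d\zeta,\qquad |t|\asymp e^{2\pi\operatorname{Im}\zeta},\qquad \frac1{\operatorname{Im}\sigma}\le\operatorname{Im}\zeta+1.
$$

Since $b_h\ge0$, the modulus of $Z$ at $\sigma$ is at most its value at $\tau=i/\operatorname{Im}\sigma$, which is $O(e^{2\pi c\operatorname{Im}\zeta/24})$. So $F$ is bounded in this strip, and the paths can be closed.

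Thus (3.6) equals $-\int_i^{i+1}F\kappa_n^-$, now in the $\tau$-plane, and

$$
\Lambda_n[F]=2\int_i^{i\infty}F\kappa_n-\int_i^{i+1}F\kappa_n+\pi i\int_i^{i+1}F\,(-t)^n\,dt.
$$

The first two terms cancel by (b). The third is a residue at $t=\infty$, with $\int_i^{i+1}dt/t=-2\pi i$. By (2.3),

$$
\Lambda_n[F]=2\pi^2(-1)^nf_{n+1}. \tag{3.7}
$$

For $n=0$, equations (3.4) and (3.7) give (3.1).

### 3.4 Positivity

Let $c\le24$, so that $h\ge0$ implies $\beta\ge-2$. Put

$$
E=\frac{d\log t}{d\log p}=1+24\sum_{n\text{ odd}}\frac{np^n}{1-p^n},\qquad k=\Pi^{24-c}E\,A_0.
$$

In the variable $p$, equation (3.5) reads

$$
K_c(h)=\frac{2^{13-c/2}}{\pi^2}\sin^2(\pi\beta)\,M(\beta),\qquad M(\beta)=\int_0^1p^{\beta-1}k\,dp. \tag{3.8}
$$

For $\beta\le0$, $M$ is defined by analytic continuation. There are three cases.

**The range $\beta>0$.** Here $M>0$, because $A_0>0$. The zeros of $K_c$ are $\beta=1,2,\dots$, that is, $h\in\frac c{16}+\frac12\mathbb Z_{\ge0}$.

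**The points $\beta=0,-1,-2$.** Let $L=\frac12\log\frac1{16p}-1$. The product formula for $\lambda$ shows that $A_0-L$ is holomorphic at $p=0$ and equals $36p+O(p^2)$. Write $\Pi^{24-c}E=\sum_me_mp^m$. Near $\beta=-m$ we have $M\sim e_m/2(\beta+m)^2$, so

$$
K_c=2^{12-c/2}e_m\qquad\text{at }\beta=-m. \tag{3.9}
$$

We have $e_0=1$ and $e_1=48-c$. The point $\beta=-2$ occurs only for $c=24$, where $e_2=24$. All these values are positive. In particular,

$$
K_8(0)=256,\qquad K_{16}(0)=512,\qquad K_{24}(0)=24. \tag{3.10}
$$

**The intervals $-1<\beta<0$ and $-2<\beta<-1$.** Extend $k$ by zero to $p\ge1$, and put

$$
L_1=\big(1+(48-c)p\big)L+36p.
$$

Then $k-L=O(p\log p)$ and $k-L_1=O(p^2\log p)$ as $p\to0$. The continuation of $M$ is therefore

$$
M(\beta)=\begin{cases}\int_0^\infty p^{\beta-1}(k-L)\,dp,&-1<\beta<0,\\[3pt] \int_0^\infty p^{\beta-1}(k-L_1)\,dp,&-2<\beta<-1.\end{cases}
$$

We show that both integrands are positive. For $p\ge1$ we have $L<-2$, and hence also $L_1<0$. For $0<p<1$, Appendix A proves

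$$
A_0>L+\frac{36p}{1+24p}. \tag{3.11}
$$

This gives $k\ge A_0>L$. Next, $\log\Pi=-\sum_{n\text{ odd}}\log(1-p^n)\ge p$ and $E\ge1+24p$, so $\Pi^{24-c}E\ge1+(48-c)p$. Therefore

$$
k\ge(1+24p)A_0+(24-c)p\,A_0>(1+24p)L+36p+(24-c)pL=L_1.
$$

Hence $K_c>0$ on both intervals.

### 3.5 The case of equality

If $a_1+c\,a_0=0$, every weight with $b_h\ne0$ has $\beta\in\{1,2,\dots\}$. By (2.4), $F$ is then a power series in $p$. The maps $\tau\to\tau+1$ and $\sigma\to\sigma+2$ generate $\Gamma_0(2)/\{\pm1\}$. So $F$ is a modular function for $\Gamma_0(2)$ that is holomorphic on $\mathbb H$ and at both cusps, and it is constant. The converse is immediate. This proves Theorem 1. ∎

### Corollary 1

*Let $X$ be a TDL of a unitary meromorphic CFT $V$ with $c\in\{8,16,24\}$. Then*

$$
\operatorname{Tr}_{V_1}X\ge-c\,d_X.
$$

*Suppose also that $X$ is simple and commutes with a conformal subalgebra $W$ that is a positive RCFT, as every line (2.2) does. Then equality holds if and only if $V$ is a lattice theory and $X$ is a lift of $-1$.*

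*Proof.* The inequality is Theorem 1. A lift of $-1$ has $Z^X=(\eta(\tau)/\eta(2\tau))^c$, so it gives equality.

Conversely, assume equality. All weights in $\mathcal H_X$ then lie in $\frac12\mathbb Z$. The lines commuting with $W$ form a fusion category $\mathcal F$ with centre $\operatorname{Rep}W$. As a $W$-module, $\mathcal H_X$ is the induced object $I(X)$, of dimension $d_X\dim\mathcal F$ [5].

The Bantay–Ng–Schauenburg formula [16] expresses the Frobenius–Schur indicator through the twist $\theta$:

$$
\nu_2(X)=\frac{\operatorname{Tr}\theta^2_{I(X)}}{\dim\mathcal F}.
$$

Here $\theta^2=1$, so $\nu_2(X)=d_X$. A simple object has $\nu_2\in\{0,\pm1\}$, and $\nu_2\neq0$ only if it is self-dual. Thus $X$ is invertible of order two.

By the Iwasawa decomposition, an involution of a reductive Lie algebra of rank $r$ has trace at least $-r$. Equality holds only if it acts as $-1$ on a Cartan subalgebra. Dong and Mason [17] proved that $V_1$ is reductive of rank $r\le c$, with $r=c$ only for lattice theories. The claim follows. ∎

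### Corollary 2

*A positive RCFT with $0<c\le24$, representation category $\mathcal C$ and $n_1$ currents satisfies*

$$
(n_1+c)\sqrt{\dim\mathcal C}\ \ge\ K_c(0)>0. \tag{3.12}
$$

*In particular, a commutant pair $(U,\widetilde U)$ inside $E_{8,1}$ satisfies*

$$
(\dim U_1+\dim\widetilde U_1+8)\,\dim\operatorname{Rep}U\ \ge\ 256. \tag{3.13}
$$

*Proof.* Apply (3.1) to the vacuum character, and keep only the term $b_0=S_{00}$. For (3.13), take the theory $U\otimes\widetilde U$, whose global dimension is $(\dim\operatorname{Rep}U)^2$, and use (3.10). ∎

## 4 A dispersion relation for $E_{8,1}$

At $c=8$ we have $\beta=2h$, so all the functionals $\Lambda_n$ are positive.

> **Theorem 2.** Let $X$ be any TDL of $E_{8,1}$. For $\tau$ on the imaginary axis,
> $$\frac{Z^X(\tau)}{d_X}=\Big(\frac{\eta(\tau)}{\eta(2\tau)}\Big)^8\left[1+\int_{[0,64]}\frac{d\mu(y)}{t+y}\right], \tag{4.1}$$
> where $\mu$ is the finite positive measure $d\mu=256\,(b_0/d_X)\,\delta_0+\rho(y)\,dy$, with
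> $$\rho(y)=\frac{\sqrt{1-y/64}}{\pi^2d_X}\sum_{h>0}b_h\sin^2(2\pi h)\int_0^\infty\frac{s\,g_h}{t+y}\,dt. \tag{4.2}$$

*Proof.* For $h>0$, insert (3.2) into (3.5). The state $h=0$ contributes $K_8(0)=256$ when $n=0$. For $n\ge1$, the function $A_n$ is bounded as $t\to0$. The integral in (3.5) is then $O(1/\beta)$, so $\Lambda_n[g_0]=0$ by continuity.

All terms are non-negative, so sums and integrals may be exchanged. Equations (3.4) and (3.7) give

$$
(-1)^nf_{n+1}/d_X=m_n,\qquad m_n:=\int y^n\,d\mu(y).
$$

Summing (2.3) proves (4.1) for large $t$. Both sides are real-analytic for $t>0$, so the identity holds on the whole axis. ∎

To make this explicit, put $x_n=\operatorname{Tr}_{V_n}X/d_X$. Using

$$
\prod_{n\ge1}(1+q^n)^8=1+8q+36q^2+128q^3+\cdots,\qquad 1/t=q+24q^2+300q^3+\cdots,
$$

we obtain

$$
m_0=x_1+8,\qquad m_1=16x_1+156-x_2,\qquad m_2=x_3-40x_2+504x_1+5216.
$$

### Corollary 3

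*For every TDL of $E_{8,1}$, all Hankel matrices $(m_{i+j})$ and $(m_{i+j+1})$ are positive semidefinite. Moreover,*

$$
-\frac{48x_1+244}{5}\ \le\ x_2\ \le\ 16x_1+156, \tag{4.3}
$$

*and at every point of the imaginary axis*

$$
1+\frac{x_1+8}{t+128/5}\ \le\ \frac{Z^X}{d_X\,t^{1/3}}\ \le\ 1+\frac{x_1+8}{t}. \tag{4.4}
$$

*Proof.* The first claim holds for any positive measure on $[0,\infty)$.

By (4.2), $\rho$ is $w$ times a non-increasing function. Chebyshev's integral inequality then bounds the mean of $\mu$ by the mean of $w(y)\,dy$, which is $128/5$. Thus $0\le m_1\le\frac{128}5m_0$, which is (4.3).

The lower bound in (4.4) follows from Jensen's inequality, and the upper bound from $y\ge0$. ∎

So the single number $x_1$ confines the whole defect partition function to an explicit band. The upper bounds in (4.3) and (4.4) are attained both by the identity and by the involution with centralizer $D_8$.

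## 5 Theories without currents

Lattices without roots give theories $V_\Lambda^+$ without currents. The next theorem shows that two of these are optimal among all positive RCFTs of their central charge.

> **Theorem 3.** Let $V$ be a positive RCFT with $V_1=0$ and $c\in\{8,16\}$. Then $\dim\operatorname{Rep}V\ge2^{10}$. Equality holds if and only if $V\cong V^+_{\sqrt2E_8}$ (for $c=8$) or $V\cong V^+_{BW_{16}}$ (for $c=16$), where $BW_{16}$ is the Barnes–Wall lattice.

*Proof.* By (3.10), $K_c(0)=32c$ in both cases, so (3.12) gives the bound. The two named theories have no currents and have $2^{10}$ irreducible modules, all simple currents [18]. They therefore attain it.

Now assume equality.

**The category is pointed.** Every weight other than that of the vacuum state must be a zero of $K_c$, so all twists $\theta_i$ are $\pm1$. Bantay's formula [16] gives

$$
\nu_2(a)=\sum_{i,j}N_{ij}^aS_{0i}S_{0j}\,(\theta_i/\theta_j)^2=d_a.
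$$

Every irreducible module $M_a$ is therefore a self-dual simple current. The modules form the group $\mathbb Z_2^{10}$, on which $\theta$ is a non-degenerate quadratic form. Its Gauss sum is positive because $c\in8\mathbb Z$, so there is a totally isotropic subgroup $H\cong\mathbb Z_2^5$.

**An index-two extension is a lattice theory.** We use the following result of [19]. For an isotropic subgroup $I$, the sum $\bigoplus_{a\in I}M_a$ is again a strongly rational vertex operator algebra, with irreducible modules indexed by $I^\perp/I$.

The extension by $H$ is thus meromorphic. Its character is $j^{c/24}$, so it has $31c$ currents. These lie in the $31$ non-vacuum summands, and some $a\in H\setminus\{0\}$ has $\dim(M_a)_1\ge c$.

Put $V'=V\oplus M_a$. The grading involution acts as $-1$ on $V'_1=(M_a)_1$, so this Lie algebra is abelian, of rank at least $c$. By [17], $V'=V_\Lambda$ for an even lattice $\Lambda$ of rank $c$, and $\Lambda$ has no roots. The involution is a lift of $-1$, and all such lifts are conjugate [20]. Hence $V\cong V_\Lambda^+$.

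**The lattice is determined.** We have $\Lambda^*/\Lambda\cong a^\perp/\langle a\rangle\cong\mathbb Z_2^8$. All norms in $\Lambda^*$ are integers, because all weights lie in $\frac12\mathbb Z$.

For $c=8$ it follows that $\Lambda=2\Lambda^*$ and that $\sqrt2\Lambda^*$ is even and unimodular. So $\Lambda=\sqrt2E_8$.

For $c=16$, the lattice $\Lambda$ is even, of level $2$ and determinant $2^8$, with minimum at least $4$. The only such lattice is $BW_{16}$ [21]. ∎

## 6 Three-character pairings into $E_{8,1}$

We now evaluate (2.2) for all lines of the four pairs in §5 of [1]. The ratios $S_{ai}/S_{0i}$ must be taken in the full category, not in the reduced $3\times3$ matrix acting on distinct characters. For this reason our last two examples differ from those in [1].

### 6.1 $(B_{1,1},B_{6,1})$ and $(D_{2,1},D_{6,1})$

Consider $\mathfrak{so}(N)_1\times\mathfrak{so}(16-N)_1$. The vector line has $F=1$, so $\mu=0$. For a spinor line the spinor sectors drop out, leaving

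$$
\frac{Z^X}{d_X}=\frac{\theta_3^{N/2}\theta_4^{8-N/2}+\theta_4^{N/2}\theta_3^{8-N/2}}{2\eta^8}=t^{1/3}\cosh(\alpha\ell),\qquad \alpha=\frac{8-N}4.
$$

Hence $m_0=32\alpha^2$ and $m_1=\frac{512}3\alpha^2(4-\alpha^2)$.

The case $N=4$ checks the normalization of Theorem 2. There $F=\sqrt{1+64/t}$, and all crossed-channel weights lie in $\frac14+\frac12\mathbb Z$. Equation (4.2) gives

$$
\rho(y)=\frac{\sqrt{1-y/64}}{\pi^2}\int_0^\infty\frac{8\,dt}{\sqrt t\,(t+y)}=\frac1\pi\sqrt{\frac{64-y}{y}}.
$$

This is exactly the density obtained from the discontinuity of $\sqrt{1+64/t}$.

### 6.2 $(A_{2,1}^{\otimes2},A_{2,1}^{\otimes2})$

Let $\Theta_0,\Theta_1$ be the theta series of $A_2$ and of its non-trivial coset. Each of the eight non-vacuum sectors contributes $\Theta_0\Theta_1^3/\eta^8$. A non-trivial character of $\mathbb Z_3^2$ sums to $-1$ over them. As in [13], this gives

$$
Z^X=(\Theta_0^4-\Theta_0\Theta_1^3)/\eta^8=q^{-1/3}(1+5q-7q^2+\cdots).
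$$

### 6.3 $(\mathbf{III}_2,G_{2,1}^{\otimes2})$

The category has two Fibonacci factors. Write $f$ for the non-trivial object of each, and $\varphi$ for the golden ratio. The characters in [1] give the following numbers of states at weights $(1,2)$:

- $(31,382)$ in the vacuum sector;
- $(35,765)$ in each of the two mixed sectors;
- $(147,2212)$ in the sector $f\boxtimes f$.

Each normalized Fibonacci line acts by $1$ or $-\varphi^{-2}$. The moments for all four pairs are as follows.

| Pair | Line | $d_X$ | $m_0$ | $m_1$ |
|---|---|---|---|---|
| $(B_{1,1},B_{6,1})$ | vector | $1$ | $0$ | $0$ |
| | spinor | $\sqrt2$ | $50$ | $650$ |
| $(D_{2,1},D_{6,1})$ | vector | $1$ | $0$ | $0$ |
| | either spinor | $1$ | $32$ | $512$ |
| $(A_{2,1}^{\otimes2},A_{2,1}^{\otimes2})$ | any non-trivial | $1$ | $13$ | $243$ |
| $(\mathbf{III}_2,G_{2,1}^{\otimes2})$ | $f\boxtimes1$, $1\boxtimes f$ | $\varphi$ | $182\varphi-290$ | $195-65\varphi$ |
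| | $f\boxtimes f$ | $\varphi^2$ | $634-371\varphi$ | $1790-830\varphi$ |

Every row obeys $0\le m_1\le\frac{128}5m_0$.

The bound (3.13) is attained by $(D_{4,1},D_{4,1})$, where $(56+8)\cdot4=256$. Pairs with non-invertible lines come close: $(B_{3,1},B_{4,1})$ gives $260$, and $(G_{2,1},F_{4,1})$ gives $74(2+\varphi)\approx267.7$.

## 7 Conclusion and discussions

Integer spins in one channel and positivity in the other constrain every defect amplitude, with no knowledge of the fusion category. For $c\le24$ they give a sharp trace bound and a lower bound on global dimension. For $E_{8,1}$ they give a positive spectral representation of the full amplitude.

Two questions remain open. First, we have not shown that the constant $128/5$ in Corollary 3 is optimal among actual lines. Second, we do not know whether the trace bound holds for non-invertible lines when $c\ge32$. Appendix B shows that a proof there would need more than (2.1).

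## A Proof of (3.11)

On the imaginary axis write

$$
\lambda=\lambda(\sigma)=16p\prod_{n\ge1}\Big(\frac{1+p^{2n}}{1+p^{2n-1}}\Big)^8\in(0,1).
$$

We first show that $\lambda\le16p/(1+8p)$. For $p\ge\frac18$ the right side is at least $1$, so the claim holds.

For $p<\frac18$, keep only the first factor of the product. This gives $16p/\lambda\ge(1+u)^8$, where

$$
u=\frac{p(1-p)}{1+p^2}\ge p-\tfrac98p^2\ge\tfrac34p.
$$

Then $(1+u)^8\ge1+8u+28u^2\ge1+8p-9p^2+15p^2>1+8p$, as required.

Next, $A_0=-\frac12\log\lambda-1+\frac{2\lambda}{1+\lambda}$ is decreasing in $\lambda$ on $(0,\infty)$, since its derivative is $-(1-\lambda)^2/[2\lambda(1+\lambda)^2]$. Substituting the bound on $\lambda$ gives

$$
A_0\ge L+\tfrac12\log(1+8p)+\frac{32p}{1+24p}.
$$

Finally, $\frac12\log(1+8p)\ge\frac{4p}{1+8p}>\frac{4p}{1+24p}$. This proves (3.11). ∎

## B Admissible amplitudes violating the bound for $c\ge32$

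Put $R=t/2^{12}=p\,\Pi^{24}$, and define

$$
P=R^{-5/3}+40R^{-2/3}-140R^{1/3},\qquad Z_\varepsilon=t^{4/3}+\varepsilon P.
$$

From $\Pi^m=1+mp+\frac12m(m+1)p^2+\cdots$ we get $P=p^{-5/3}+O(p^{4/3})$. At $c=32$, the crossed channel of $Z_\varepsilon$ therefore contains $h=\frac12$, with coefficient $\varepsilon$, and otherwise only weights in $2+\frac12\mathbb Z_{\ge0}$.

We check that the remaining coefficients are positive for small $\varepsilon>0$. The coefficients of $\Pi^{32}$ are positive, and the logarithm of the $n$th is asymptotic to $\pi\sqrt{32n/3}$ [22]. The coefficients of $\Pi^8$ are at most $e^{\pi\sqrt{8n/3}}$. Those of $\Pi^{-m}=\prod_j(1-p^{2j-1})^m$ are bounded in modulus by those of $\prod_j(1+p^{2j-1})^m$, hence by $e^{\pi\sqrt{mn/6}}$. We need only $m=16$ and $m=40$, and $40/6<32/3$.

So $t^{4/3}$ dominates $\varepsilon P$ coefficient by coefficient, and $Z_\varepsilon$ is admissible. However, $a_0=1$ and

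$$
a_1+32\,a_0=-\tfrac{35}4\,\varepsilon<0.
$$

Multiplying by $t^{(c-32)/24}$ gives such an example for every $c\ge32$. We do not claim that these functions come from lines.
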